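\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=black,linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\newcommand{\acts}{\curvearrowright}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\RZ}{\mathrm{RZ}}

\begin{document}
\begin{center}
{\LARGE\bf Product separability beyond convex-cocompact subgroups}
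\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Shepherd showed that products of convex-cocompact subgroups are separable in every group with a virtually special action on a CAT(0) cube complex. We prove that the factors may also be finitely generated virtually abelian subgroups, or virtually coabelian subgroups of convex-cocompact subgroups, such as Bestvina--Brady kernels. We give a necessary and sufficient condition for another quotient group to be usable in place of the abelian ones. We show that the corresponding statement for virtual retracts is false, already for two factors. We also extend Shepherd's theorem to graph products, and obtain a local-global principle for exponent equations.
\end{abstract}
\tableofcontents

\section{Introduction}

Our principal result is the following.

\begin{thm}\label{thm:main}
Suppose that a group $G$ has a virtually special action on a CAT(0) cube complex. Let $H_1,\dots,H_n<G$ be subgroups, each of which is either
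\begin{enumerate}
\item virtually coabelian in a convex-cocompact subgroup of $G$, or
\item finitely generated and virtually abelian.
\end{enumerate}
Then $H_1H_2\cdots H_n$ is separable in $G$.
\end{thm}

We call $H<K$ \emph{virtually coabelian in $K$} if $H$ contains the commutator subgroup of some finite-index subgroup of $K$. The other terms are as in \cite{Shepherd}. An action is \emph{virtually special} if some finite-index subgroup acts freely with special quotient; it need not be cocompact. A subgroup is \emph{convex-cocompact} if it acts cocompactly on an invariant convex subcomplex. A subset of a group is \emph{separable} if it is closed in the profinite topology.

The case where every $H_i$ is itself convex-cocompact is the main theorem of Shepherd's paper \cite{Shepherd}, and we use it in the proof. It followed the cases of one, two and three factors \cite{HaglundWise08,Reyes,Shepherd23}. Convex-cocompactness is a strong restriction: it fails for the diagonal of $\Z^2$ acting on the square tiling. Theorem \ref{thm:main} covers all products of cyclic subgroups in right-angled Artin groups and, by \cite{HaglundWise10}, in finitely generated Coxeter groups. It also covers kernels of homomorphisms from convex-cocompact subgroups to abelian groups. These include the Bestvina--Brady groups \cite{BestvinaBrady}, and they need not be finitely presented or even finitely generated.

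Product separability began with the theorem of Ribes--Zalesskii for free groups \cite{RibesZalesskii}. It has versions for hyperbolic and relatively hyperbolic groups \cite{Minasyan06,MinasyanMineh}. Apart from \cite{Shepherd}, the results closest to Theorem \ref{thm:main} are those of You on the direct product of a free group with $\Z$ \cite{You}, of Mineh on central extensions \cite{Mineh}, and of Minasyan--Mineh in the case of virtually abelian peripheral subgroups \cite{MinasyanMineh}. The separability of a single finitely generated virtually abelian subgroup follows from \cite{Minasyan21}. We do not know of an earlier proof for products of cyclic subgroups in a general right-angled Artin group.

Our method also allows relations between the factors. An \emph{exponent equation} over $G$ has the form
\begin{equation}\label{exponent}
c_0\,g_1^{x_{j(1)}}c_1\cdots g_n^{x_{j(n)}}c_n=1,
\end{equation}
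where $c_i,g_i\in G$ are given and $x_1,\dots,x_r$ are unknown integers, which may be repeated. Lohrey--Zetzsche proved that solution sets over right-angled Artin groups are semilinear \cite{LohreyZetzsche}. We obtain a more rigid description, together with a local-global principle.

\begin{cor}\label{cor:exponent}
Suppose that $G$ has a virtually special action on a CAT(0) cube complex. The solutions of a finite system of exponent equations over $G$ form a finite union of cosets of subgroups of $\Z^r$. If the system is solvable in every finite quotient of $G$, then it is solvable in $G$.
\end{cor}

\subsection{How far the theorem extends}

Theorem \ref{thm:main} raises two questions. The first is whether abelian quotients can be replaced by other quotients, and it has an exact answer. Following \cite{Coulbois}, a group has property $\RZ_n$ if all products of $n$ finitely generated subgroups are separable.

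\begin{thm}\label{thm:quotients}
The following are equivalent for a finitely generated group $Q$. In \ref{it:pre} and \ref{it:joint}, the subgroups $K_1,\dots,K_n<G$ range over all convex-cocompact subgroups for all virtually special actions, and $n,m\geq1$ are arbitrary.
\begin{enumerate}
\item\label{it:RZ3} Every finite direct power of $Q$ has $\RZ_3$.
\item\label{it:pre} For all homomorphisms $\phi_i:K_i\to Q^m$ and finitely generated $L_i<Q^m$, the product $\phi_1^{-1}(L_1)\cdots\phi_n^{-1}(L_n)$ is separable in $G$.
\item\label{it:joint} For every homomorphism $\phi:K_1\times\dots\times K_n\to Q^m$ and finitely generated $L<Q^m$, the set $\{k_1\cdots k_n\mid\phi(k_1,\dots,k_n)\in L\}$ is separable in $G$.
\end{enumerate}
\end{thm}

Call a finitely generated group \emph{admissible} if it satisfies condition \ref{it:RZ3}. Among complex linear quotients, Theorem \ref{thm:main} is optimal. In general, Theorem \ref{thm:quotients} goes further.

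\begin{prop}\label{prop:admissible}
\begin{enumerate}
\item\label{it:linear} A finitely generated subgroup of $\mathrm{GL}_d(\C)$ is admissible if and only if it is virtually abelian.
\item\label{it:torsion} There is an infinite admissible torsion group.
\end{enumerate}
\end{prop}

The second question concerns \emph{virtual retracts}, that is, retracts of finite-index subgroups. In a finitely generated right-angled Artin group, both convex-cocompact subgroups and abelian subgroups are virtual retracts \cite{HaglundWise08,Minasyan21}. One would therefore hope that all products of virtual retracts are separable, which would free the theorem from any choice of cubulation. This is false, and one cannot even mix two cubulations.

\begin{thm}\label{thm:counter}
\begin{enumerate}
\item\label{it:retracts} If a finite graph $\Gamma$ has an induced cycle or an induced path on four vertices, then the right-angled Artin group $A_\Gamma$ has two virtual retracts whose product is not separable.
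\item\label{it:twocub} There are a finite graph $\Gamma$, a subgroup $K<A_\Gamma$ which is convex-cocompact for the standard action, and an automorphism $\alpha$ of $A_\Gamma$, such that $K\alpha(K)$ is not separable.
\end{enumerate}
\end{thm}

By \cite{MetaftsisRaptis}, part \ref{it:retracts} applies to every finitely generated right-angled Artin group that is not subgroup separable.

\subsection{Graph products}

The same technique lets us replace the infinite cyclic vertex groups of a right-angled Artin group by other groups. Consider the Cayley graph of a graph product with respect to the union of its vertex groups $G_v$. We call a subgroup $K$ \emph{graphically convex} if it has finitely many orbits on a non-empty invariant convex set $Y$ of vertices. Its \emph{local subgroups} are the groups $G_v\cap y^{-1}Ky$ with $y\in Y$.

\begin{thm}\label{thm:graphprod}
Let $G$ be a graph product of finitely many groups $G_v$, and let $n\geq1$. The following are equivalent.
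\begin{enumerate}
\item Every $G_v$ has $\RZ_n$.
\item Every product of $n$ graphically convex subgroups with finitely generated local subgroups is separable in $G$.
\end{enumerate}
\end{thm}

When every $G_v$ is $\Z$, this contains Shepherd's theorem for right-angled Artin groups. When the graph has no edges, it is Coulbois's theorem that free products preserve $\RZ_n$ \cite{Coulbois}; see Remark \ref{remk:examples}. For results on a single subgroup of a graph product, see \cite{Haglund,Genevois}. The proof also gives the following, where a \emph{parabolic} subgroup is a conjugate of a subgroup generated by some of the vertex groups.

\begin{cor}\label{cor:parabolic}
In a graph product of finitely many residually finite groups, every finite product of parabolic subgroups is separable.
\end{cor}

\subsection{Ideas in the proof}

Suppose that $H_i$ is the kernel of a map $\phi_i$ from a convex-cocompact subgroup $K_i$ to an abelian group. Then $g\in H_1\cdots H_n$ exactly when the image of
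$$\Sol(g)=\{(k_1,\dots,k_n)\in K_1\times\dots\times K_n\mid k_1\cdots k_n=g\}$$
under $\phi_1\times\dots\times\phi_n$ contains zero. Suppose only that $g$ lies in the closure of $H_1\cdots H_n$. Shepherd's theorem, applied to finite-index subgroups of the $K_i$, then puts zero in the closure of this image. So it is enough to prove that the image is closed.

We do this by describing $\Sol(g)$. A solution determines a geodesic polygon, whose sides can be cut into a bounded number of blocks that cancel in one of finitely many patterns. Once we fix the pattern and a finite amount of data about the cut points, the cancelling families of blocks vary independently, each over a coset of a finitely generated subgroup. Decompositions of this type come from Levi's lemma for trace monoids, and were used for exponent equations in \cite{LohreyZetzsche,FLZ}. We prove the version that we need from scratch.

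For Theorem \ref{thm:graphprod}, the same description shows that solvability depends on only finitely many facts about the vertex groups. These facts survive in suitable finite quotients of the vertex groups, and Shepherd's theorem applies to the resulting graph product.

\subsection{Structure of the paper}

Section \ref{sec:prelims} collects background. Section \ref{sec:cancel} develops the decomposition of polygons, and Section \ref{sec:words} uses it to describe $\Sol(g)$.

Theorems \ref{thm:main} and \ref{thm:quotients} and Corollary \ref{cor:exponent} are proved in Section \ref{sec:proof}. Theorem \ref{thm:graphprod} and Corollary \ref{cor:parabolic} are proved in Section \ref{sec:graphprod}.

Section \ref{sec:limits} contains the proofs of Proposition \ref{prop:admissible} and Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Separability}

We use the following standard facts without comment. Finite unions, translates and homomorphic preimages of separable sets are separable. A separable subset of a finite-index subgroup is separable in the whole group, and so is a separable subset of a retract of a residually finite group.

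For subgroups $H_i'$ and elements $t_i$, putting $h_i=t_1\cdots t_{i-1}$ gives
\begin{equation}\label{cosets}
H_1't_1\cdots H_n't_n=(h_1H_1'h_1^{-1})\cdots(h_nH_n'h_n^{-1})\,h_{n+1}.
\end{equation}
In particular, if $H_i'<H_i$ has finite index for each $i$, then $H_1\cdots H_n$ is a finite union of translates of products of conjugates of the $H_i'$. Since subgroups of finitely generated abelian groups are separable, it follows that finitely generated virtually abelian groups are admissible.

\subsection{Virtually special actions}

A non-positively curved cube complex is \emph{special} if it has a local isometry to the Salvetti complex of a right-angled Artin group $A_\Gamma$, where $\Gamma$ may be infinite. Convex-cocompactness in $A_\Gamma$ refers to the universal cover of this complex, whose vertex set we identify with $A_\Gamma$. Conjugates and finite-index subgroups of convex-cocompact subgroups are convex-cocompact.

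\begin{thm}[{\cite[Theorem 1.1]{Shepherd}}]\label{thm:shepherd}
For a virtually special action of $G$ on a CAT(0) cube complex, every finite product of convex-cocompact subgroups is separable in $G$.
\end{thm}

\begin{lem}\label{lem:embed}
Given a virtually special action $G\acts\wt X$, there are a finite-index normal subgroup $G'$ and an embedding $G'<A_\Gamma$ with the following properties.
\begin{enumerate}
\item Any finite collection of elements and convex-cocompact subgroups of $G'$ lies in $A_\Lambda$ for some finite induced subgraph $\Lambda\subset\Gamma$, with the subgroups convex-cocompact in $A_\Lambda$.
\item A subset of $G'\cap A_\Lambda$ which is separable in $A_\Lambda$ is separable in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $G'$ acting freely with special quotient. A local isometry from $\wt X/G'$ to a Salvetti complex induces an embedding $G'<A_\Gamma$ and an equivariant embedding of universal covers with convex image \cite{HaglundWise08}. Each of the given subgroups is finitely generated and has finitely many orbits of vertices on its convex subcomplex. Choose $\Lambda$ so that $A_\Lambda$ contains the generators, the orbit representatives and the given elements. This proves (1). Part (2) holds because $A_\Lambda$ is a retract of the residually finite group $A_\Gamma$.
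\end{proof}

\begin{lem}\label{lem:flat}
If $\Lambda$ is finite, then every abelian subgroup $H<A_\Lambda$ has a finite-index subgroup contained in a convex-cocompact abelian subgroup.
\end{lem}
\begin{proof}
Abelian subgroups of $A_\Lambda$ are free abelian of bounded rank. Among those that contain a finite-index subgroup of $H$, choose $Z$ of maximal rank. Then $Z$ is \emph{highest}: no finite-index subgroup of $Z$ lies in a virtually abelian subgroup of larger rank. The Cubical Flat Torus Theorem \cite{WiseWoodhouse} states that highest virtually abelian subgroups are convex-cocompact for any proper cocompact action on a CAT(0) cube complex.
\end{proof}

\subsection{Graph products and their convex subsets}

Let $\Gamma$ be a finite non-empty simplicial graph with a group $G_v$ at each vertex. The \emph{graph product} $G$ is obtained from the free product of the $G_v$ by making adjacent vertex groups commute. For $\Delta\subset V\Gamma$, write $G_\Delta$ for the subgroup generated by the $G_v$ with $v\in\Delta$. If $\Delta$ is a clique, then $G_\Delta$ is their direct product.

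A \emph{syllable of type $v$} is an element of $G_v$, possibly trivial, and a \emph{word} is a finite sequence of syllables. The least length of a word representing $g$ is denoted $|g|$, and words attaining it are \emph{reduced}. Green's normal form theorem \cite{Green} says that any word representing $g$ can be turned into any reduced word representing $g$ by the following moves.
\begin{enumerate}[label=(M\arabic*)]
\item Delete a trivial syllable.
\item Replace two consecutive syllables of the same type by their product.
\item Swap two consecutive syllables whose types are adjacent.
\end{enumerate}
In particular, reduced words for elements of $G_\Delta$ use only types in $\Delta$.

\begin{defn}(Cores and states)\\\label{defn:core}
A subset $Y\subset G$ is \emph{convex} if $yx'\in Y$ whenever $y,yx'x''\in Y$ and $|x'x''|=|x'|+|x''|$. A \emph{core} for a subgroup $K$ is a non-empty convex set $Y$ which is a finite union of cosets $Ky$. These cosets are the \emph{states} of $Y$. Thus $K$ is graphically convex if and only if it has a core.

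For states $p=Ky$ and $q=Ky'$, put
$$T(p,q)=\{x\in G\mid px=q\}=y^{-1}Ky',\qquad T^v(p,q)=T(p,q)\cap G_v.$$
The set $T^v(p,q)$ is either empty or a coset of the local subgroup $T^v(p,p)$. By convexity, if $x'x''\in T(p,q)$ and $|x'x''|=|x'|+|x''|$, then $px'$ is a state.
\end{defn}

\begin{remk}\label{remk:examples}
There are three basic examples.
\begin{enumerate}
\item\label{it:raag} Let $G=A_\Gamma$, with $G_v=\Z$. The moves do not increase length in the standard generators, so reduced words spell out combinatorial geodesics. Hence the vertex set of a convex subcomplex is convex, and convex-cocompact subgroups have cores.
\item\label{it:parab} The parabolic subgroup $hG_\Delta h^{-1}$ has core $hG_\Delta$. Each local subgroup is trivial or a whole vertex group.
\item Let $\Gamma$ have no edges and let $K$ be finitely generated. Take $Y$ to be the union of the cosets $Ky$, where $y$ runs over the prefixes of words for the generators. Any two points of $Y$ are joined by a word whose path stays in $Y$, and (M1) and (M2) preserve this property. So $Y$ is a core. The local subgroups are isomorphic to free factors of $K$ by Kurosh's theorem, so they are finitely generated.
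\end{enumerate}
\end{remk}

\section{Cancellation in graph products}\label{sec:cancel}

Throughout this section $G$ is a graph product over a finite graph $\Gamma$. Our goal is Proposition \ref{prop:schemes}, which sorts the solutions of a product equation into finitely many families.

\subsection{Cancellations}

Two disjoint subsets of a linearly ordered set are \emph{linked} if there are $a<b<a'<b'$ with $a,a'$ in one subset and $b,b'$ in the other. This depends only on the induced cyclic order. Products over ordered sets are always taken in increasing order.

\begin{lem}\label{lem:collapse}
Let $x_1,\dots,x_l$ be elements of a group, and partition $\{1,\dots,l\}$ into classes. Suppose that the product over each class is trivial, and that $x_a$ commutes with $x_b$ whenever $a$ and $b$ lie in linked classes. Then $x_1\cdots x_l=1$.
\end{lem}
\begin{proof}
Induct on $l$. Singleton classes can be deleted, so assume that there are none. Choose $a<a'$ in a common class $C$, with $a'-a$ minimal over all classes. If $a<b<a'$, then $b\notin C$, and the class of $b$ has a member outside $[a,a']$. That class is linked with $C$, so $x_a$ commutes with $x_b$. We can therefore delete $x_a$ and replace $x_{a'}$ by $x_ax_{a'}$. This preserves the total product and the hypotheses.
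\end{proof}

\begin{defn}(Cancellations)\\
A \emph{cancellation} of a word is a partition of its positions into classes such that:
\begin{enumerate}
\item the syllables in each class have a common type and trivial product;
\item linked classes have adjacent types.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:cancel}
Move (M3) carries cancellations to cancellations. A word represents the identity if and only if it has a cancellation.
\end{lem}
\begin{proof}
A swap can only affect the linking of the two classes involved, and their types are adjacent. A word with a cancellation is trivial by Lemma \ref{lem:collapse}.

Conversely, a trivial word can be turned into the empty word by moves, so it is enough to pull cancellations back through each move. We have dealt with (M3). For (M1), put the trivial syllable in a class of its own. For (M2), put both syllables in the class of their product. Neither operation creates a linked pair of classes.
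\end{proof}

\subsection{Patterns}

Fix $m\geq2$, and let $\cI$ be the collection of subsets of $\{1,\dots,m\}$ with at least two elements. For $j\neq i$, let $d_i(j)\in\{1,\dots,m-1\}$ be the residue of $j-i$ modulo $m$. For $i\in I\in\cI$, put
$$\kappa_i(I)=\min d_i(I-\{i\})+\max d_i(I-\{i\}).$$
Order the pairs $(i,I)$ with $i\in I$ first by increasing $i$, and then by decreasing $\kappa_i(I)$. Break ties in some fixed way.

\begin{defn}(Patterns)\\
A \emph{pattern} is a family $(\Delta_I)_{I\in\cI}$ of possibly empty subsets of $V\Gamma$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item if $|I|\geq3$, then $\Delta_I$ is a clique;
\item if $I\neq J$ and the sets $\{(i,I)\mid i\in I\}$ and $\{(j,J)\mid j\in J\}$ are linked, then every vertex of $\Delta_I$ is adjacent to every vertex of $\Delta_J$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:pattern}
Elements $g_1,\dots,g_m\in G$ satisfy $g_1\cdots g_m=1$ if and only if there are a pattern $(\Delta_I)$ and elements $x_{i,I}\in G_{\Delta_I}$ with
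\begin{equation}\label{blocks}
g_i=\prod_{I\ni i}x_{i,I}\quad(1\leq i\leq m),\qquad\prod_{i\in I}x_{i,I}=1\quad(I\in\cI).
\end{equation}
In that case they can be chosen so that $|g_i|=\sum_{I\ni i}|x_{i,I}|$ for every $i$.
\end{lem}
\begin{proof}
The ``if'' direction follows from (P2) and Lemma \ref{lem:collapse}. For the converse, choose reduced words $w_i$ for the $g_i$ and a cancellation of $w_1\cdots w_m$. All syllables are non-trivial, so there are no singleton classes.

No class meets any $w_i$ twice. Otherwise, choose a closest pair of positions of $w_i$ in a common class. As in Lemma \ref{lem:collapse}, the class of each intermediate position is linked with this class. The two syllables can then be brought together and merged, which is impossible since $w_i$ is reduced.

Define the \emph{support} of a class to be the set $I\in\cI$ of indices $i$ such that the class meets $w_i$. Let $\Delta_I$ be the set of types of classes with support $I$. Two distinct classes which both meet the same three words $w_i$ are linked, since their positions alternate at least three times. This gives (P1).

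Next we sort each $w_i$ by support. Let $a<b$ be positions of $w_i$ in unlinked classes $C,D$, with supports $I,J$. We claim that $d_i(k)\leq d_i(j)$ for all $j\in I-\{i\}$ and $k\in J-\{i\}$. If not, then $a$, $b$, the position of $C$ in $w_j$ and the position of $D$ in $w_k$ occur in this cyclic order, so $C$ and $D$ are linked. The claim gives $\kappa_i(J)\leq\kappa_i(I)$, with equality only if $I=J$. Hence $(i,I)\leq(i,J)$.

It follows that two consecutive syllables of $w_i$ whose supports are out of order lie in linked classes, and so can be swapped by (M3). After finitely many swaps we have $w_i=\prod_{I\ni i}w_{i,I}$, where $w_{i,I}$ consists of the syllables whose classes have support $I$. The words $w_i$ are still reduced, and we still have a cancellation by Lemma \ref{lem:cancel}.

Let $x_{i,I}$ be the element represented by $w_{i,I}$. The word $\prod_{i\in I}w_{i,I}$ inherits a cancellation, so it is trivial. Finally, a class with support $I$ meets $w_{i,I}$ for every $i\in I$. So for $I,J$ as in (P2), every class with support $I$ is linked with every class with support $J$. This gives (P2).
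\end{proof}

\subsection{Polygons and schemes}

The next notion plays the part of the closed routes in \cite{Shepherd}.

\begin{defn}(Polygons)\\
A \emph{polygon} is a sequence of $m\geq2$ \emph{sides} $(K_i,Y_i,p_i,q_i)$, where $Y_i$ is a core for $K_i<G$ and $p_i,q_i$ are states of $Y_i$. We write $T_i$ and $T_i^v$ for the sets that Definition \ref{defn:core} attaches to the $i$th side. A \emph{solution} of the polygon is a tuple $(g_1,\dots,g_m)$ with $g_i\in T_i(p_i,q_i)$ and $g_1\cdots g_m=1$.
\end{defn}

\begin{cons}(The polygon of a product equation)\\\label{cons:polygon}
Let $K_1,\dots,K_n$ have cores $Y_1,\dots,Y_n$, and let $g\in G$. Choose $y_i\in Y_i$, and rewrite $k_1\cdots k_n=g$ as
$$y_1(y_1^{-1}k_1y_1)y_1^{-1}\cdots y_n(y_n^{-1}k_ny_n)y_n^{-1}g^{-1}=1.$$
Each bracket gives a side $(K_i,Y_i,K_iy_i,K_iy_i)$. Write each constant outside the brackets as a non-empty word, and let each of its syllables $s$ give a side $(\{1\},\{1,s\},\{1\},\{s\})$. The solutions of this polygon correspond to the elements of $\Sol(g)$.
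\end{cons}

\begin{defn}(Schemes)\\
A \emph{scheme} for a polygon consists of a pattern $(\Delta_I)$ and states $p_{i,I},q_{i,I}$ of $Y_i$ for all $i\in I\in\cI$, subject to the following condition. If $(i,I_1)<\dots<(i,I_r)$ are the pairs with first entry $i$, then
$$p_{i,I_1}=p_i,\qquad q_{i,I_k}=p_{i,I_{k+1}}\quad(1\leq k<r),\qquad q_{i,I_r}=q_i.$$
A polygon has finitely many schemes. For each scheme and each $I\in\cI$, put
$$Z_I=\Big\{(x_{i,I})_{i\in I}\ \Big|\ x_{i,I}\in T_i(p_{i,I},q_{i,I})\cap G_{\Delta_I},\ \prod_{i\in I}x_{i,I}=1\Big\}.$$
\end{defn}

\begin{prop}\label{prop:schemes}
The set of solutions of a polygon is the union, over its schemes, of the images of $\prod_{I\in\cI}Z_I$ under the map given by $g_i=\prod_{I\ni i}x_{i,I}$.
\end{prop}
\begin{proof}
A tuple in one of these images satisfies $p_ig_i=q_i$ by the definition of a scheme. It satisfies $g_1\cdots g_m=1$ by Lemma \ref{lem:pattern}.

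Conversely, given a solution, take a pattern and elements $x_{i,I}$ as in (\ref{blocks}), with additive lengths. By convexity, multiplying $p_i$ by the successive partial products of $\prod_{I\ni i}x_{i,I}$ yields states of $Y_i$. These states complete the pattern to a scheme with $(x_{i,I})_{i\in I}\in Z_I$ for all $I$.
\end{proof}

\section{Word sets}\label{sec:words}

We now introduce a class of sets which is large enough to describe $\Sol(g)$, and whose members are separable in admissible groups.

\begin{defn}(Word sets)\\
A \emph{word set} in a group $P$ is a set of the form $w(C)$, where $w$ is a group word in $r$ variables and $C\subset P^r$ is a coset of a finitely generated subgroup.
\end{defn}

\begin{remk}\label{remk:words}
Points and finitely generated subgroups are word sets. Homomorphic images of word sets are word sets. So are products of word sets, as one sees by using disjoint sets of variables. In an abelian group $w$ defines a homomorphism, so every word set is a coset.
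\end{remk}

\begin{prop}\label{prop:sol}
Let $K_1,\dots,K_n<G$ be convex-cocompact for a virtually special action, and let $g\in G$. Then $\Sol(g)$ is a finite union of word sets in $P=K_1\times\dots\times K_n$.
\end{prop}
\begin{proof}
Take $G'$ from Lemma \ref{lem:embed} and put $K_i'=K_i\cap G'$. Split $\Sol(g)$ according to the cosets $K_i't_i$ containing the $k_i$. With $k_i=k_i't_i$ and $h_i$ as in (\ref{cosets}), the equation becomes $\prod_i h_ik_i'h_i^{-1}=gh_{n+1}^{-1}$. So each non-empty piece is a translate of a homomorphic image of a solution set for the subgroups $h_iK_i'h_i^{-1}$ of $G'$. By Remark \ref{remk:words} and Lemma \ref{lem:embed}, we may assume that $G$ is a finitely generated right-angled Artin group.

The $K_i$ have cores by Remark \ref{remk:examples}\ref{it:raag}, so Construction \ref{cons:polygon} gives a polygon. Its additional sides carry the trivial group, so we may renumber and write $P=K_1\times\dots\times K_m$. By Proposition \ref{prop:schemes}, it suffices to show that a scheme with all $Z_I$ non-empty contributes a word set.

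Put $\epsilon_{i,I}=-1$ if $|I|=2$ and $i=\max I$, and put $\epsilon_{i,I}=1$ otherwise. We claim that
$$Z_I'=\{(x_{i,I}^{\epsilon_{i,I}})_{i\in I}\mid(x_{i,I})_{i\in I}\in Z_I\}$$
is a coset of a finitely generated subgroup of $G^I$.

If $|I|\geq3$, then $G_{\Delta_I}$ is finitely generated and abelian by (P1). The set $Z_I'=Z_I$ is an intersection of cosets in $(G_{\Delta_I})^I$, so the claim holds.

Suppose that $I=\{i,j\}$ with $i<j$. Consider the diagonal right action of $G_{\Delta_I}$ on $K_i\backslash G\times K_j\backslash G$. Then $Z_I'$ consists of the pairs $(x,x)$ such that $x\in G_{\Delta_I}$ sends $\omega_0=(p_{i,I},q_{j,I})$ to $(q_{i,I},p_{j,I})$. We must show that the stabiliser $J$ of $\omega_0$ is finitely generated. Let $\Omega$ be the finite set of pairs of states in the orbit of $\omega_0$. For $\omega\in\Omega$, choose $a_\omega\in G_{\Delta_I}$ with $\omega_0a_\omega=\omega$, taking $a_{\omega_0}=1$. By convexity, a reduced word for an element of $J$ traces a path in $\Omega$. Hence $J$ is generated by the elements $a_\omega sa_{\omega'}^{-1}$ with $\omega,\omega'\in\Omega$, $v\in\Delta_I$, $s\in G_v$ and $\omega s=\omega'$. For fixed $\omega,\omega',v$, these elements, if there are any, form a coset of a cyclic group. The claim follows.

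Choose a representative $\sigma(p)\in p$ for every state $p$ of every side, using the chosen base point $y_i$ for the state $K_iy_i$. Put
$$c_{i,I}=\sigma(p_{i,I})\,x_{i,I}\,\sigma(q_{i,I})^{-1}\in K_i.$$
The product $\prod_{I\ni i}c_{i,I}$ telescopes to the coordinate $k_i$ of the corresponding element of $\Sol(g)$. Put $z_{i,I}=c_{i,I}^{\epsilon_{i,I}}$. Then $(z_{i,I})_{i\in I}$ ranges over a two-sided translate of $Z_I'$, which is a coset of a finitely generated subgroup of $\prod_{i\in I}K_i$. The tuples for different $I$ vary independently.

Regard each $K_i$ as a subgroup of $P$. Then the full tuple $(z_{i,I})$ ranges over a coset of a finitely generated subgroup of a power of $P$, and
$$(k_1,\dots,k_m)=\prod_{(i,I)}z_{i,I}^{\epsilon_{i,I}}.$$
So the scheme contributes a word set.
\end{proof}

\begin{lem}\label{lem:wordsep}
Word sets in an admissible group $R$ are separable.
\end{lem}
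\begin{proof}
Translates of word sets are word sets. So it is enough to show that if $1\notin w(C)$, then the same holds in some finite quotient of $R$.

Let $w=x_1\cdots x_l$, where each $x_k$ is one of the variables $z_1,\dots,z_r$ or its inverse. Introduce variables $u_0,\dots,u_l$ for the prefixes of $w$. Let $V$ consist of all these variables and their formal inverses, and write $z\mapsto\bar z$ for formal inversion. Let $D\subset R^V$ be the set of $\alpha$ with $(\alpha(z_1),\dots,\alpha(z_r))\in C$ and $\alpha(u_0)=\alpha(u_l)=1$. As $R$ is finitely generated, $D$ is a coset of a finitely generated subgroup.

Consider the following equations in $(\alpha,\beta,\gamma)\in D\times R^V\times R^V$:
\begin{align*}
&\alpha(z)\beta(\bar z)=1,\quad\alpha(z)\gamma(\bar z)=1,\quad\beta(z)\gamma(\bar z)=1&&(z\in V),\\
&\alpha(u_{k-1})\beta(x_k)\gamma(\bar u_k)=1&&(1\leq k\leq l).
\end{align*}
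The first line says exactly that $\alpha=\beta=\gamma$ and $\alpha(\bar z)=\alpha(z)^{-1}$. The second then says that $\alpha(u_k)=\alpha(u_{k-1})\alpha(x_k)$. So the equations are solvable if and only if $1\in w(C)$.

Let $e$ be the number of equations. Together they take the form $f_1(\alpha)f_2(\beta)f_3(\gamma)=1$, where each $f_j:R^V\to R^e$ is a homomorphism whose coordinates are projections or trivial maps. Thus
$$1\in w(C)\iff1\in f_1(D)\,f_2(R^V)\,f_3(R^V),$$
and the same equivalence holds for the images in any quotient of $R$. The set on the right is a translate of a product of three finitely generated subgroups, so it is separable. Every finite-index subgroup of $R^e$ contains $N^e$ for some finite-index $N\triangleleft R$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:quotients}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:quotients}]
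\ref{it:RZ3} $\implies$ \ref{it:joint}: Let $S$ be the set in \ref{it:joint}, and let $g$ lie in its closure. For a finite-index subgroup $N\triangleleft Q^m$, put
$$S_N=\{k_1\cdots k_n\mid\phi(k_1,\dots,k_n)\in LN\}\supset S.$$
The subgroups $K_i'=K_i\cap\phi^{-1}(N)$ have finite index in the $K_i$, and $S_N$ is a finite union of sets $K_1't_1\cdots K_n't_n$. By (\ref{cosets}) and Theorem \ref{thm:shepherd}, $S_N$ is separable. So $g\in S_N$, which means that $L\,\phi(\Sol(g))$ meets $N$.

As $N$ was arbitrary, the identity lies in the closure of $L\,\phi(\Sol(g))$. This set is a finite union of word sets, by Proposition \ref{prop:sol} and Remark \ref{remk:words}. The group $Q^m$ is admissible, so the set is closed by Lemma \ref{lem:wordsep}. Hence $\phi(\Sol(g))$ meets $L$, and $g\in S$.

\ref{it:joint} $\implies$ \ref{it:pre}: Take $\phi=\phi_1\times\dots\times\phi_n$ and $L=L_1\times\dots\times L_n<Q^{mn}$.

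\ref{it:pre} $\implies$ \ref{it:RZ3}: Let $\phi:F\to Q^m$ be a surjection from a free group of finite rank, acting on its Cayley tree. Take $n=3$, $K_i=F$ and $\phi_i=\phi$. Then $\phi^{-1}(L_1L_2L_3)$ is separable. Surjective homomorphisms are open maps for the profinite topologies, so $L_1L_2L_3$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Say that a subgroup $H$ is \emph{basic} if $[K,K]<H<K$ for some convex-cocompact $K$. A product of basic subgroups $H_i$ is separable. This follows from Theorem \ref{thm:quotients}\ref{it:pre}, with $Q$ the direct product of the abelianisations of the corresponding $K_i$, and $L_i$ the image of $H_i$.

Now let the $H_i$ be as in the theorem, and take $G'$ from Lemma \ref{lem:embed}. If $[K_0,K_0]<H_i<K$ with $K_0$ of finite index in the convex-cocompact subgroup $K$, then $H_i\cap K_0\cap G'$ is basic in $G'$. So every $H_i$ has a finite-index subgroup in $G'$ which is either basic in $G'$ or finitely generated abelian. Both classes are invariant under conjugation by $G$. By (\ref{cosets}), we may assume that each $H_i$ belongs to one of them.

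By Lemma \ref{lem:embed}, we may then assume that $G=A_\Lambda$ with $\Lambda$ finite. Lemma \ref{lem:flat} shows that each abelian $H_i$ has a basic subgroup of finite index. A second use of (\ref{cosets}) reduces us to products of basic subgroups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
A system of $s$ equations over $G$ can be written as one equation over $G^s$, and the product action of $G^s$ is virtually special. So consider a single equation, and let $E:\Z^r\to G$ be the left side of (\ref{exponent}). It suffices to show that the image of $E$ is separable and that its fibres are finite unions of cosets.

For $d\geq1$ and $\rho\in\Z^r$, moving the constants to the right gives
$$E(dx+\rho)=h_1^{x_{j(1)}}\cdots h_n^{x_{j(n)}}\,c,$$
where $c$ is a constant and $h_i$ is conjugate to $g_i^d$. It is enough to treat each of the finitely many residues $\rho$ modulo $d$, and we may drop $c$. Taking $d=|G:G'|$ and using Lemma \ref{lem:embed}, we reduce to the case $G=A_\Lambda$. Repeating the substitution and using Lemma \ref{lem:flat}, we may assume that each $h_i$ lies in a convex-cocompact abelian subgroup $K_i$.

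Let $P=K_1\times\dots\times K_n$, and define a homomorphism $\psi:\Z^r\to P$ by $\psi(x)=(h_i^{x_{j(i)}})_i$. The image of $E$ is separable by Theorem \ref{thm:quotients}\ref{it:joint}, with $Q=P$, $\phi$ the identity and $L=\psi(\Z^r)$. The fibre over $g$ is $\psi^{-1}(\Sol(g))$. This is a finite union of cosets by Proposition \ref{prop:sol} and Remark \ref{remk:words}.
\end{proof}

\section{Product separability in graph products}\label{sec:graphprod}

In this section $G$ is again a graph product over a finite graph. We begin by placing the case of finite vertex groups within the scope of Theorem \ref{thm:shepherd}. The geometry involved is standard; compare \cite{Haglund}.

\begin{lem}\label{lem:finitecase}
If all vertex groups are finite, then products of graphically convex subgroups are separable in $G$.
\end{lem}
\begin{proof}
The Davis complex $D$ has a vertex for each coset $gG_\Delta$, where $\Delta$ is a possibly empty clique. Its cubes are the intervals $[gG_\Delta,gG_{\Delta'}]$ with $\Delta\subset\Delta'$. It is CAT(0) by \cite{Davis}.

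Let $\rho_v:G\to G_v$ be the retraction. Orient each edge $[gG_\Delta,gG_{\Delta\cup\{v\}}]$ upwards, and label it $(v,\rho_v(g))$. Parallel edges have equal labels, and the edges at a vertex have distinct labels. Two edges at a vertex, with labels $(v,s)$ and $(v',s')$, span a square exactly when $v$ and $v'$ are adjacent. The finite-index subgroup $G'=\bigcap_v\ker\rho_v$ acts freely and preserves the labels. The labels therefore define a local isometry from $D/G'$ to a Salvetti complex, so $G\acts D$ is virtually special.

By Theorem \ref{thm:shepherd}, it remains to show that a subgroup $K$ with a core $Y$ is convex-cocompact. Let $D_Y$ be the union of the cubes $[yG_\Delta,yG_{\Delta'}]$ with $y\in Y$. It is connected and $K$-cocompact, so it suffices to check that it is locally convex.

Consider a vertex $yG_\Delta$ with $y\in Y$. Convexity lets us replace any one coordinate of an element of $y^{-1}Y\cap G_\Delta$ by the corresponding coordinate of another. So this set is a product $\prod_{v\in\Delta}B_v$. A cube at $yG_\Delta$ has the form $[yzG_{\Delta_0},yzG_{\Delta_1}]$, with $z\in G_\Delta$ and $\Delta_0\subset\Delta\subset\Delta_1$. It lies in $D_Y$ if and only if $\rho_v(z)\in B_v$ for all $v\in\Delta-\Delta_0$. This holds if and only if all its edges at $yG_\Delta$ lie in $D_Y$, as required.
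\end{proof}

Given normal subgroups $N_v\triangleleft G_v$, let $\bar G$ be the graph product of the groups $G_v/N_v$, and let $\pi:G\to\bar G$ be the quotient map. Fix a core $Y$ for a subgroup $K$. Let $\bar s_1\cdots\bar s_l$ be a word in $\bar G$, with $\bar s_k$ of type $v_k$. We say that it \emph{lifts from $p$ to $q$} if there are states $p=e_0,\dots,e_l=q$ with $\bar s_k\in\pi(T^{v_k}(e_{k-1},e_k))$ for all $k$.

\begin{lem}\label{lem:lift}
Suppose that $N_v\cap T^v(p,q)=\emptyset$ for all $v$ and all distinct states $p,q$. Then, for all states $p,q$, every reduced word for an element of $\pi(T(p,q))$ lifts from $p$ to $q$. Moreover, $\pi(Y)$ is a core for $\pi(K)$, and $\pi$ induces a bijection on states.
\end{lem}
\begin{proof}
If $x\in T(p,q)$, then the image of a reduced word for $x$ lifts from $p$ to $q$, by convexity. For the first assertion, it is therefore enough to check that the three moves preserve the existence of a lift. Let $s_k\in T^{v_k}(e_{k-1},e_k)$ be lifts of the syllables.

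For (M1), if $\bar s_k=1$ then $s_k\in N_{v_k}$, so $e_{k-1}=e_k$ by hypothesis. For (M2), multiply the two lifts. For (M3), we need $e_{k-1}s_{k+1}$ to be a state. This follows from convexity, since $s_{k+1}s_k=s_ks_{k+1}$ lies in $T(e_{k-1},e_{k+1})$ and $|s_{k+1}s_k|=|s_{k+1}|+|s_k|$.

Applying the first assertion to $\pi(y^{-1}y')$, for $y,y'\in Y$, shows that $\pi(Y)$ is convex. If $\pi(p)=\pi(q)$, then the empty word lifts from $p$ to $q$, so $p=q$.
\end{proof}

\begin{thm}\label{thm:families}
For each $v$, let $\cF_v$ be a conjugation-invariant family of subgroups of $G_v$ which contains the trivial subgroup. Suppose that every product of $n$ members of $\cF_v$ is separable in $G_v$. If $K_1,\dots,K_n<G$ have cores whose local subgroups belong to these families, then $K_1\cdots K_n$ is separable in $G$.
\end{thm}
\begin{proof}
Let $g\notin K_1\cdots K_n$. The polygon from Construction \ref{cons:polygon} has no solution. For each $v$, consider the finitely many sets
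\begin{equation}\label{localsets}
\prod_{i\in I}T_i^v(e_i,e_i')\subset G_v,
\end{equation}
where $I$ is a non-empty set of sides and $e_i,e_i'$ are states of the $i$th side. At most $n$ sides carry a non-trivial group. By (\ref{cosets}), each set (\ref{localsets}) is therefore empty or a translate of a product of $n$ members of $\cF_v$, so it is separable. Choose a finite-index subgroup $N_v\triangleleft G_v$ such that
\begin{equation}\label{deep}
\text{every set of the form (\ref{localsets}) that meets $N_v$ contains $1$.}
\end{equation}
The case $|I|=1$ gives the hypothesis of Lemma \ref{lem:lift} for every side. So the polygon maps to a polygon in $\bar G$ with the same states, and hence the same schemes. Write $\bar Z_I$ for the sets attached to a scheme in $\bar G$.

We claim that $Z_I\neq\emptyset$ whenever $\bar Z_I\neq\emptyset$. Let $(\bar x_i)_{i\in I}\in\bar Z_I$.

Suppose first that $|I|\geq3$, so $\Delta_I=\{v_1,\dots,v_l\}$ is a clique. Write $\bar x_i=\bar s_{i,1}\cdots\bar s_{i,l}$, with $\bar s_{i,k}$ of type $v_k$. This word is reduced apart from trivial syllables. By Lemma \ref{lem:lift}, it lifts through states $p_{i,I}=e_{i,0},\dots,e_{i,l}=q_{i,I}$. For each $k$ we have $\prod_{i\in I}\bar s_{i,k}=1$. So (\ref{deep}) provides $s_{i,k}\in T_i^{v_k}(e_{i,k-1},e_{i,k})$ with $\prod_{i\in I}s_{i,k}=1$. Then $(s_{i,1}\cdots s_{i,l})_{i\in I}\in Z_I$.

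Now suppose that $I=\{i,j\}$ with $i<j$, so $\bar x_j=\bar x_i^{-1}$. Let $\bar s_1\cdots\bar s_l$ be a reduced word for $\bar x_i$, with types $v_k\in\Delta_I$. It lifts through states $p_{i,I}=e_0,\dots,e_l=q_{i,I}$ of the $i$th side. The inverse word lifts through states $p_{j,I}=f_l,\dots,f_0=q_{j,I}$ of the $j$th side. Thus $T_i^{v_k}(e_{k-1},e_k)\,T_j^{v_k}(f_k,f_{k-1})$ meets $N_{v_k}$. By (\ref{deep}), some $s_k$ in the first factor has its inverse in the second. Putting $x=s_1\cdots s_l$, we get $(x,x^{-1})\in Z_I$. This proves the claim.

By the claim and Proposition \ref{prop:schemes}, the polygon in $\bar G$ has no solution. That is, $\pi(g)\notin\pi(K_1)\cdots\pi(K_n)$. By Lemmas \ref{lem:finitecase} and \ref{lem:lift}, this remains true in some finite quotient of $\bar G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphprod}]
If every $G_v$ has $\RZ_n$, apply Theorem \ref{thm:families} with $\cF_v$ the family of finitely generated subgroups. For the converse, a finitely generated subgroup $L<G_v$ is a core for itself, and each of its local subgroups is $L$ or trivial.
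\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:parabolic}]
Apply Theorem \ref{thm:families} with $\cF_v=\{\{1\},G_v\}$, using Remark \ref{remk:examples}\ref{it:parab}.
\end{proof}

\section{Limits of product separability}\label{sec:limits}

\subsection{Virtual retracts}

The first example is a variant of Mihailova's construction \cite{Mihailova}.

\begin{lem}\label{lem:square}
The group $F_2\times F_2$ has two virtual retracts whose product is not separable.
\end{lem}
\begin{proof}
Let $\langle x,y\mid r\rangle$ present a group which is not residually finite, such as the Baumslag--Solitar group $\mathrm{BS}(2,3)$. The normal closure $N$ of $r$ is not separable in $F_2$. Define $\phi,\psi:F(x,y,z)\to F(x,y)$ to fix $x$ and $y$, with $\phi(z)=r$ and $\psi(z)=1$. Their graphs are retracts of $F_3\times F_2$, which embeds with index two in $F_2\times F_2$.

The product of the graphs meets $\{1\}\times F_2$ in the set of elements $\phi(f)\psi(f)^{-1}$ with $f\in F_3$. This set equals $N$, because $\phi$ and $\psi$ agree modulo $N$ and $\phi(\ker\psi)=N$.
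\end{proof}

In the remaining examples, the product contains every non-negative power of an element but not its inverse. The doubling mechanism is related to the non-separable subgroups of Burns--Karrass--Solitar \cite{BKS} and Niblo--Wise \cite{NibloWise}. Here it is shared between two subgroups, each of which is well behaved.

Let $j$ range over $\{1,2\}$. Let $\Upsilon$ be the tree with vertices $c,a_j,b_j,d_j$ and edges $cb_j$, $cd_j$, $a_jb_j$. In $A_\Upsilon$, put
$$s_j=a_jd_j,\qquad t_j=s_jc^{j-1},\qquad y_j=a_jca_j^{-1}=s_jcs_j^{-1},\qquad u_j=b_jc^{-1},\qquad u_j'=b_jy_j^{-2}.$$
Note that $b_j$ commutes with $c$ and with $y_j$. In lists of generators below, both values of $j$ are included.

\begin{lem}\label{lem:negative}
The element $c^{-1}$ does not lie in $\langle u_j,u_j',s_j\rangle\,\langle u_j,u_j',t_j\rangle$.
\end{lem}
\begin{proof}
Replace the generator $d_j$ by $s_j$. This exhibits $A_\Upsilon$ as an HNN extension of
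$$(F(a_1,c)\times\langle b_1\rangle)*_{\langle c\rangle}(F(a_2,c)\times\langle b_2\rangle),$$
with two stable letters and relations $s_jcs_j^{-1}=y_j$. The subgroups $F(y_j,c)\times\langle b_j\rangle$ contain the amalgamated and associated subgroups. By the normal form theorems for amalgams and HNN extensions, the subgroup $M=\langle c,b_j,s_j\rangle$ therefore has the presentation
$$M=\langle c,b_j,s_j\mid[b_j,c],\ [b_j,s_jcs_j^{-1}]\rangle.$$

Let $\Theta=\langle c,s_1,s_2\mid s_j^{-1}cs_j=c^2\rangle$. In $\Theta$, the square of $s_jcs_j^{-1}$ is $c$. So there is a homomorphism $M\to\Theta$ which fixes $c$ and $s_j$ and sends $b_j$ to $c$. It kills $u_j$ and $u_j'$. If the lemma were false, we would have $c^{-1}=w'(s_1,s_2)^{-1}w(t_1,t_2)$ in $\Theta$, for some freely reduced words $w,w'$. Killing $c$ shows that $w=w'$.

It thus suffices to prove the following in $\Theta$: if $k\geq0$ and $w(s_1,s_2)^{-1}c^k\,w(t_1,t_2)=c^l$ with $w$ freely reduced, then $l\geq0$. We induct on the length of $w$, the empty word being clear. The only consecutive stable letters that are mutually inverse are the two in the middle. By Britton's Lemma, the middle expression $s_j^{-1}c^kt_j$ or $s_jc^kt_j^{-1}$ equals $c^{k'}$ for some integer $k'$. In the first case $k'=2k+j-1$, and in the second $k=2k'+j-1$. Either way $k'\geq0$, and the inductive hypothesis applies.
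\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\ref{it:retracts} Let $H=\langle u_j,s_j\rangle$ and $H'=\langle u_j',t_j\rangle$. Killing $a_1,a_2,c$ maps $A_\Upsilon$ onto the free group on $b_1,b_2,d_1,d_2$. It sends the given generators of $H$, and those of $H'$, to this basis. Hence $H$ and $H'$ are retracts of $A_\Upsilon$. We have
$$(s_j^{-1}u_j^k)\,c^k\,\big((u_j')^{-k}t_j\big)=s_j^{-1}y_j^{2k}t_j=c^{2k+j-1}.$$
So if $c^k\in HH'$, then $c^{2k},c^{2k+1}\in HH'$. Therefore $HH'$ contains $c^k$ for every $k\geq0$, and its closure contains $c^{-1}$. By Lemma \ref{lem:negative}, $HH'$ is not separable.

Let $A$ be the right-angled Artin group of the path with consecutive vertices $a,b,c,d$. Consider the index-three subgroup on which the exponent sum of $d$ is divisible by three. By the Reidemeister--Schreier method, it is the right-angled Artin group on $c$, $d^3$, $a_k=d^kad^{-k}$ and $b_k=d^kbd^{-k}$ for $k=0,1,2$. The edges join $a_k$ to $b_k$, and $c$ to each $b_k$ and to $d^3$. Deleting $a_0$ leaves a copy of $\Upsilon$. So $H$ and $H'$ are virtual retracts of $A$.

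By hypothesis, $A_\Gamma$ retracts onto $A$ or onto $F_2\times F_2$. A virtual retract of a retract is a virtual retract, and a non-separable subset of a subgroup is not separable in the whole group. The result follows from the above and Lemma \ref{lem:square}.

\ref{it:twocub} Form $\Gamma$ from $\Upsilon$ by adding vertices $p_j,q_j$, each joined to $b_j$ and $c$. Let $\alpha$ be the automorphism given by
$$p_j\mapsto p_jb_jc^{-1},\qquad q_j\mapsto q_jb_jc^{-2},\qquad d_2\mapsto d_2c,$$
fixing the other generators. It is a product of transvections. Put $q_j'=a_jq_ja_j^{-1}$ and $K=\langle p_j,q_j',s_j\rangle$.

The vertices $a_j,d_j,p_j,q_j$ span no edges, so they generate a free group which preserves a convex tree. As $K$ is a finitely generated subgroup of this free group, it is convex-cocompact.

We have $\alpha(p_j)=p_ju_j$, $\alpha(q_j')=q_j'u_j'$ and $\alpha(s_j)=t_j$. Also $p_j$ commutes with $b_j$ and $c$, while $q_j'$ commutes with $b_j$ and $y_j$. For $h=p_j^k(q_j')^{-k}s_j\in K$, these facts give
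$$h^{-1}c^k\alpha(h)=s_j^{-1}y_j^{2k}t_j=c^{2k+j-1}.$$
As before, $c^{-1}$ lies in the closure of $K\alpha(K)$. Retracting onto $A_\Upsilon$ and using Lemma \ref{lem:negative}, we see that $c^{-1}\notin K\alpha(K)$.
\end{proof}

\subsection{Admissible groups}

For the linear case we use two further results. The integral Heisenberg group does not have $\RZ_3$ \cite{LennoxWilson}. If $R$ is a finitely generated subring of $\C$ and $\mu\in R-\{0\}$, then the equation $u+\mu u'=1$ has only finitely many solutions in units $u,u'$ of $R$ \cite{Lang}.

\begin{proof}[Proof of Proposition \ref{prop:admissible}\ref{it:linear}]
We saw in Section \ref{sec:prelims} that finitely generated virtually abelian groups are admissible. Conversely, let $Q<\mathrm{GL}_d(\C)$ be admissible. Admissibility passes to finitely generated subgroups. So $Q$ does not contain $F_2$, by Lemma \ref{lem:square}, nor the Heisenberg group. In particular, its torsion-free nilpotent subgroups are abelian.

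By the Tits alternative and the Lie--Kolchin theorem, we may pass to finite index and assume that $Q$ is upper triangular. We may also assume that all diagonal entries lie in a torsion-free subgroup of $\C^\times$, so that $Q$ is torsion-free. The normal subgroup $U$ of unipotent elements is abelian, and so is $Q/U$. The logarithm identifies $U$ with an additive group of matrices, and $Q$ acts by conjugation on its complex span $W$. If every element of $Q$ acts unipotently on $W$, then $Q$ is nilpotent, hence abelian, and we are done.

Otherwise, some $t\in Q$ has an eigenvalue $\lambda\neq1$ on $W$. It is a ratio of diagonal entries, so it has infinite order. Choose a linear functional $f$ on $W$ and an element $a\in U$ with $f(twt^{-1})=\lambda f(w)$ and $f(a)=1$. Let $B$ be generated by the conjugates of $a$ under powers of $t$. Then $\langle t,a\rangle=B\langle t\rangle$, and $f(B)$ is the ring $R=\Z[\lambda^{\pm1}]$. Writing $[z,y]=zyz^{-1}y^{-1}$, we have
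\begin{equation}\label{commutator}
f([t^x,bt^k])=(\lambda^x-1)f(b)\qquad(b\in B,\ x,k\in\Z).
\end{equation}

Let $E$ be the set of integers $x$ with $\lambda-1\in(\lambda^x-1)R$. For $x\in E$, the element $u'=(\lambda^x-1)/(\lambda-1)$ is a unit of $R$, and $\lambda^x+(1-\lambda)u'=1$. Hence $E$ is finite. Choose a prime $\ell$ and an integer $r$ not divisible by $\ell$ such that $E\cap(r+\ell\Z)=\emptyset$. By (\ref{commutator}), the word set
$$\Sigma=\{[z,y]\mid z\in t^r\langle t^\ell\rangle,\ y\in\langle t,a\rangle\}$$
does not contain $[t,a]$.

Consider any finite quotient of $Q$, and let $o$ be the order of $t$ in it. Choose $x\in r+\ell\Z$ coprime to $o$, and $x'>0$ with $xx'\equiv1\pmod o$. For $y=\prod_{k=0}^{x'-1}t^{xk}at^{-xk}$, the element $[t^x,y]=[t^{xx'},a]$ lies in $\Sigma$ and has the same image as $[t,a]$. So $\Sigma$ is not separable, contradicting Lemma \ref{lem:wordsep}.
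\end{proof}

The last proof adds relations of rapidly growing degree, in the manner of Ershov--Jaikin-Zapirain \cite{ErshovJaikin}. Let $F=F_2$, fix a prime $p$, and let $\mathfrak a$ be the augmentation ideal of $\mathbb F_p[F]$. The subgroups $D_k=\{f\in F\mid f-1\in\mathfrak a^k\}$ are normal and of finite index, and $f^{p^k}\in D_k$ for all $f\in F$. We use the following case of the Golod--Shafarevich theorem (see \cite{Ershov}): if $r_l\in D_{k(l)}$ and $\sum_l(3/4)^{k(l)}<1/2$, then the quotient of $F$ by the relators $r_l$ is infinite.

\begin{proof}[Proof of Proposition \ref{prop:admissible}\ref{it:torsion}]
Enumerate the elements of $F$ as $f_1,f_2,\dots$. Also enumerate the tuples $(m,g,L_1,L_2,L_3)$, where $g\in F^m$ and the $L_i<F^m$ are finitely generated. We choose relators in steps $j=1,2,\dots$, starting with $k_0=1$.

At step $j$, take the $j$th tuple, and let $R_j$ be the normal closure of the relators from earlier steps. Choose $k_j>k_{j-1}$ with $(m+1)(3/4)^{k_j}<2^{-j-1}$, and add the relator $f_j^{p^{k_j}}$. Then test whether $g$ lies in $L_1L_2L_3$ after passing to $(F/R_jD_{k_j})^m$. If it does, write $g=l\rho\delta$, where $l\in L_1L_2L_3$, the coordinates of $\rho$ lie in $R_j$, and those of $\delta$ lie in $D_{k_j}$. In that case, add the $m$ coordinates of $\delta$ as relators.

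The resulting quotient $Q$ of $F$ is a torsion group, and it is infinite by the Golod--Shafarevich theorem. Suppose that, for the $j$th tuple, the image of $g$ in $Q^m$ lies outside the image of $L_1L_2L_3$. Then the test at step $j$ failed. All relators from step $j$ onwards lie in $D_{k_j}$. So $(F/R_jD_{k_j})^m$ is a finite quotient of $Q^m$ which separates $g$ from $L_1L_2L_3$. Hence $Q$ is admissible.
\end{proof}

\end{document}
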